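\documentclass[twoside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GU}{\mathrm{GU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tq}[1]{\overline{#1}^{(2)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

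\begin{document}
\title[Branching graphs for unitary groups]{An elementary proof of the modular
branching rule for finite unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20C08, 20C20}
\keywords{Harish-Chandra series, branching graph, unitary group, Fock space,
crystal graph, perfect basis}

\begin{abstract}
We give a short proof that the Harish-Chandra branching graph of the groups
$\GU_r(q)$, in a characteristic in which $-q$ has odd order $e>1$, is a union of
crystal graphs of level~$2$ Fock spaces, with matching labels. This contains the
main theorem of Gerber and Hiss; the general statement is due to Dudas, Varagnolo
and Vasserot. The only results we quote on modular representations of these groups
are the description of the unipotent blocks and the unitriangularity of the
decomposition matrix. Neither canonical bases nor categorification theorems are used.
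\end{abstract}

\maketitle

\section{Introduction}

In \cite{GHJ}, Gerber, Hiss and Jacon conjectured that the Harish-Chandra
branching graph of the finite unitary groups is given by crystal graphs of Fock
spaces, a unipotent module corresponding to the twisted $2$-quotient of its label.
Gerber and Hiss \cite[Theorem~5.5]{GH} proved this for the series of the cuspidal
unipotent modules of defect~$0$. Their proof passes to Iwahori-Hecke algebras and
applies Ariki's branching rule \cite{Ar} and the theory of canonical basic sets
\cite{GJ}. It thus rests on Ariki's categorification theorem and on Uglov's
canonical bases. Dudas, Varagnolo and Vasserot \cite{DVV} then proved the whole
conjecture. They construct a categorical action of a Kac-Moody algebra, deduce from
the theory of Chuang and Rouquier \cite{CR} that the simple modules form a perfect
basis, and compare it with the dual canonical basis of the Fock space. For this they
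also have to show that the latter basis is triangular for a suitable order.

Our purpose is to prove the theorem of Gerber and Hiss without this machinery. The
argument yields the whole conjecture at no extra cost. We take from \cite{DVV} the
plan of comparing two unitriangular bases, and we carry it out inside tensor powers
of the $2$-dimensional $\mathfrak{sl}_2$-module.

Section~\ref{Crystal} is combinatorial. The main observation is that the basis with
which the simple modules are compared may depend on the color of the arrows under
consideration. For a single color there is an explicit basis, consisting of
products of linear polynomials, whose triangularity is visible from its definition
(Proposition~\ref{Explicit}). It takes the place of the canonical basis.

In Section~\ref{Endo} we state the four classical results that we use. We define
$i$-restriction by projection onto blocks, and show that the $i$-restriction of a
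simple module has a composition factor of large multiplicity
(Proposition~\ref{Multiplicity}). This is the only step involving Hecke operators.
Their eigenvalues are needed only up to a unit, so the exact normalization
determined in \cite{DVV} can be dispensed with.

In Section~\ref{Graph} a counting argument turns this bound into a description of
the socle of the $i$-restriction (Proposition~\ref{Socle}). Such descriptions are
known from Grojnowski and Vazirani \cite[Theorem~B]{GV} and from
\cite[Proposition~5.20]{CR}, but we do not need to quote them. The main result,
Theorem~\ref{Main}, follows. As in \cite{GH}, no lower bound on the characteristic
is required.

\section{The crystal graph of the Fock space}
\label{Crystal}

Throughout, $e>1$ is an odd integer. Partitions of the same size are compared in
the lexicographic order, denoted by~$<$.

\subsection{Good nodes}
\label{Good}

In a word in the letters $A$ and $R$, regard $R$ as an opening and $A$ as a closing
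bracket, and match brackets as usual. The unmatched letters form a word
$A\cdots AR\cdots R$. The first unmatched $R$, if there is one, is called
\emph{good}. Changing it into $A$ does not alter the matched pairs, and is undone by
changing the last unmatched $A$ into~$R$.

Let $\bs=(s_1,s_2)\in\Z^2$. The node $(a,b,c)$ in row~$a$ and column~$b$ of
component~$c$ of a bipartition has \emph{content} $\kappa=b-a+s_c$ and
\emph{residue} $\kappa \bmod e$. List the addable and removable nodes of a given
residue by increasing content, putting component~$2$ first in case of equality.
Write $A$ for an addable and $R$ for a removable node. The node giving the good
letter is a \emph{good node}. In Uglov's realization, the crystal graph
$\cG_{\bs,e}$ has all bipartitions as vertices, and an arrow $\bnu\to\bmu$ whenever
$\bnu$ arises from $\bmu$ by removing a good node; see \cite{JMMO} and
\cite[Chapter~6]{GJ}. The connected component of the empty bipartition is denoted
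by~$\cB_{\bs,e}$.

\subsection{From bipartitions to partitions}
\label{Beta}

For a partition $\la$ put $\beta(\la):=\{\la_a-a+1\mid a\geq1\}$. Let
$\De_s=(s,s-1,\dots,1)$ be the $2$-core of~$\la$. The \emph{twisted $2$-quotient}
$\tq{\la}=(\mu^1,\mu^2)$ is determined by
$$\beta(\la)=\{2(\mu^1_a-a+1)+s\mid a\geq1\}\cup\{2(\mu^2_a-a+1)-s-1\mid a\geq1\}.$$
This is a bijection from the partitions with $2$-core $\De_s$ to all bipartitions.

Call $x\in\Z$ \emph{addable} for $\la$ if $x\in\beta(\la)$ and
$x+2\notin\beta(\la)$, and \emph{removable} if $x\notin\beta(\la)$ and
$x+2\in\beta(\la)$. In both cases let $\la[x]$ be the partition obtained by
exchanging $x$ and $x+2$ in $\beta(\la)$. Adding or removing the node $(a,b,c)$ of
$\tq{\la}$ amounts to passing to $\la[x]$, where
\begin{equation}
\label{Position}
x=2(b-a)+s\ \text{ if } c=1,\qquad x=2(b-a)-s-1\ \text{ if } c=2.
\end{equation}

For $i\in\Z/e\Z$, the \emph{$i$-word} of $\la$ lists the addable ($A$) and
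removable ($R$) integers $x\equiv i$ in increasing order. Let $\eps_i(\la)$ be the
number of its unmatched letters~$R$. If $\eps_i(\la)>0$, put $\te_i\la:=\la[x]$,
where $x$ gives the good letter.

\begin{lem}
\label{Translation}
Let $\bs=(s+(1-e)/2,0)$, and let $\la,\nu$ have $2$-core $\De_s$. There is an arrow
$\tq{\nu}\to\tq{\la}$ in $\cG_{\bs,e}$ if and only if $\nu=\te_i\la$ for some~$i$.
\end{lem}
\begin{proof}
By \eqref{Position}, $x+s+1$ equals $2\kappa+e$ if $c=1$, and $2\kappa$ if $c=2$.
As $e$ is odd, the residue of a node and the class of $x$ modulo~$e$ determine each
other. Distinct contents of the same residue differ by at least~$e$, so the order of
Section~\ref{Good} is the order of the integers~$x$. Hence the words agree.
\end{proof}

Let $\cR$ be the $\Q$-vector space with a basis $(\chi_\la)$ indexed by all
partitions. Put
$$E_i\chi_\la:=\sum_{x\equiv i\text{ removable}}\chi_{\la[x]},\qquad
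F_i\chi_\la:=\sum_{x\equiv i\text{ addable}}\chi_{\la[x]}.$$
Since $e>2$, the sets $\{x,x+2\}$ with $x\equiv i$ are disjoint. So the letters of
the $i$-word of $\la$ can be changed independently of each other. The resulting
partitions form the \emph{$i$-family} of~$\la$ (compare \cite{Lo}). Under $E_i$ and
$F_i$ the span of a family is a tensor power of the $2$-dimensional
$\mathfrak{sl}_2$-module. In particular $E_i^{(d)}:=E_i^d/d!$ and
$F_i^{(d)}:=F_i^d/d!$ preserve $\bigoplus_\la\Z\chi_\la$. The weight of $\chi_\la$,
that is, its eigenvalue for $[E_i,F_i]$, is
$$\wt_i(\la)=\sum_{x\equiv i}\bigl(\mathbf{1}_{\beta(\la)}(x)-
\mathbf{1}_{\beta(\la)}(x+2)\bigr).$$

Let $\gamma(\la)$ be the vector whose $j$th entry, for $j\in\Z/e\Z$, counts the
boxes $(a,b)$ of $\la$ with $b-a\equiv j$. Adding a box with $b-a=x$ replaces $x$ by
$x+1$ in $\beta(\la)$. This has two consequences. First, $\wt_i(\la)$ depends only
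on $\gamma(\la)$. Second, if $x\equiv i$ is addable, then
$\gamma(\la[x])=\gamma(\la)+\alpha_i$, where $\alpha_i$ is the sum of the $i$th and
$(i+1)$st unit vectors. The $\alpha_i$ are linearly independent because $e$ is odd.

\subsection{Adapted bases}

Fix $i\in\Z/e\Z$. The following is a triangular variant, for one color, of the
perfect bases of Berenstein and Kazhdan \cite{BK}.

\begin{define}
An \emph{$i$-adapted basis} consists of vectors $b_\la\in\cR$, integers
$\eps(\la)\geq0$, and an injective map $\te$ from $\{\la\mid\eps(\la)>0\}$ to the set
of partitions with $\eps(\te\la)=\eps(\la)-1$, such that for all~$\la$:
\begin{itemize}
\item[(a)] $b_\la\in\chi_\la+\sum_{\mu>\la}\Q\chi_\mu$;
\item[(b)] $E_i^{(d)}b_\la=b_{\te^d\la}$ and $E_i^{d+1}b_\la=0$, where $d=\eps(\la)$.
\end{itemize}
\end{define}

\begin{prp}
\label{Explicit}
There is an $i$-adapted basis with $\eps=\eps_i$ and $\te=\te_i$.
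\end{prp}
\begin{proof}
By Section~\ref{Good}, $\te_i$ is injective and lowers $\eps_i$ by one. Identify the
span of an $i$-family with the multilinear polynomials in variables $z_x$, one for
each letter, by sending $\chi_\la$ to the product of the $z_x$ with $x$ removable.
Then $E_i$ acts as $\sum_x\partial/\partial z_x$. Put
$$b_\la:=\prod_{x<y\text{ matched}}(z_x-z_y)\ \cdot
\prod_{x\text{ unmatched, removable}}z_x,$$
where the first product runs over the matched pairs of the $i$-word of~$\la$.
Choosing $z_x$ in each factor gives $\chi_\la$. Any other monomial belongs to a
partition $\mu$ such that the largest integer in which $\beta(\mu)$ and $\beta(\la)$
differ is some $y+2\in\beta(\mu)$. So $\mu>\la$, proving~(a).

The derivation $E_i$ kills each $z_x-z_y$, and the second product has $d=\eps_i(\la)$
factors. Hence $E_i^{(d)}b_\la$ is the first product. This equals $b_{\te_i^d\la}$,
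as $\te_i$ preserves the matched pairs, and it is killed by~$E_i$.
\end{proof}

For example, if $e=3$ and $i=2$, the $i$-word of $(2,2)$ is $RA$, at the positions
$-1$ and~$2$, and $b_{(2,2)}=\chi_{(2,2)}-\chi_{(4)}$. Up to conventions, the $b_\la$
are the specializations of the vectors studied by Frenkel and Khovanov \cite{FK}.

The next lemma is the version we need of the uniqueness statement for perfect bases
in \cite[Section~1]{DVV}.

\begin{lem}
\label{Unique}
If $(b_\la,\eps,\te)$ and $(b'_\la,\eps',\te')$ are $i$-adapted bases, then
$\eps=\eps'$ and $\te=\te'$.
\end{lem}
\begin{proof}
By (a) we have $b_\la=\sum_{\mu\geq\la}c_\mu b'_\mu$ with $c_\la=1$. Let $d$ be the
maximum of $\eps'(\mu)$ over the $\mu$ with $c_\mu\neq0$. Then $E_i^{d+1}b_\la=0$ and
\begin{equation}
\label{Compare}
E_i^{(d)}b_\la=\sum_{\eps'(\mu)=d}c_\mu\, b'_{(\te')^d\mu}.
\end{equation}
There is no cancellation here, because $\te'$ is injective. Thus
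$\eps(\la)=d\geq\eps'(\la)$, and $\eps=\eps'$ by symmetry. Now \eqref{Compare} shows
that $b'_{(\te')^d\la}$ occurs in $b_{\te^d\la}$, so $(\te')^d\la\geq\te^d\la$.
By symmetry, $(\te')^d\la=\te^d\la$ for every $\la$, where $d=\eps(\la)$. If $d>0$,
apply this also to $\te'\la$ to obtain
$\te^{d-1}(\te'\la)=(\te')^d\la=\te^{d-1}(\te\la)$. Hence $\te'\la=\te\la$.
\end{proof}

\section{Branching in endomorphism algebras}
\label{Endo}

Let $q$ be a prime power and $k$ an algebraically closed field of characteristic
$\ell>0$ with $\ell\nmid q$. We assume that $-q$ has order $e$ in $k^\times$, with
$e>1$ odd as before. Put $u:=q^2$; then $u\neq0,1$ in~$k$. Let $(K,\cO,k)$ be an
$\ell$-modular system, large enough for the finitely many groups occurring in any one
argument. All modules are finitely generated.

\subsection{Hecke operators}

Let $\iota\in\{0,1\}$ and $G_n:=\GU_{2n+\iota}(q)$. Its natural module has a basis
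$v_{\pm1},\dots,v_{\pm n}$, together with $v_0$ if $\iota=1$, such that
$(v_j,v_{j'})=\delta_{j,-j'}$. We view $G_{j-1}$ as the subgroup of $G_j$ fixing
$v_j$ and $v_{-j}$. The stabilizer of $\langle v_j\rangle$ in $G_j$ is
$V_j\rtimes G_{j-1}$, where $V_j$ is the product of its unipotent radical with
$\GL_1(q^2)$. For a subgroup $H$ of order prime to $\ell$ put
$\pi_H:=|H|^{-1}\sum_{g\in H}g$. As $\ell\nmid|V_j|$, we may put $\eta_j:=\pi_{V_j}$.

For a $G_n$-module $M$ over $K$, $\cO$ or $k$, let $EM:=\eta_nM$, a $G_{n-1}$-module
(and $EM:=0$ if $n=0$). Let $FM$ be the $G_{n+1}$-module induced from the inflation of
$M$ to $V_{n+1}\rtimes G_n$. These functors are exact and commute with reduction
modulo~$\ell$, and $F$ is left adjoint to~$E$. We have
$E^dM=\eta_{n-d+1}\cdots\eta_nM$.

Let $\tau_j$ exchange $v_j$ and $v_{-j}$, and let $\sigma_j$ exchange $v_{\pm j}$ and
$v_{\pm(j+1)}$, the other basis vectors being fixed. Following \cite{CR} and
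\cite{DVV}, put
$$J_j:=u^{j-1}\eta_j\tau_j\eta_j,\qquad
T_j:=u\,\eta_j\eta_{j+1}\,\sigma_j\,\eta_j\eta_{j+1}.$$

\begin{lem}
\label{Relations}
Let $M$ be a $G_n$-module and $1\leq d\leq n$. The $J_j$ with $n-d<j\leq n$ and the
$T_j$ with $n-d<j<n$ act on $E^dM$ as $G_{n-d}$-endomorphisms. The $J_j$ commute with
each other, and on $E^dM$ we have
\begin{equation}
\label{Hecke}
\begin{gathered}
T_j^2=(u-1)T_j+u,\qquad T_jJ_jT_j=uJ_{j+1},\\
T_jJ_{j'}=J_{j'}T_j\quad(j'\neq j,j+1).
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
The elements $\eta_j,J_j\in\cO G_j$ and $T_j\in\cO G_{j+1}$ commute with $G_{j-1}$.
This gives everything except the first two relations.

Write $\eta=\eta_j\eta_{j+1}$, $\sigma=\sigma_j$ and $\tau=\tau_j$. Let $U$ be the
unipotent radical of the stabilizer of $\langle v_j,v_{j+1}\rangle$ in $G_{j+1}$.
Then $V_jV_{j+1}=U\rtimes B$, where $B$ is a Borel subgroup of the Levi factor
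$\GL_2(q^2)$, which contains $\sigma$ and normalizes~$U$. So the first relation is the
quadratic relation of the Hecke algebra of $\GL_2(q^2)$.

Let $C$ be the diagonal torus and $Z$ the unipotent radical of~$B$. Since $\sigma$
normalizes $UC$, we have $\eta\sigma\eta=\eta\sigma\pi_Z=\pi_Z\sigma\eta$. The group
$Z':=\tau Z\tau$ lies in $U$, so $\pi_{Z'}\eta=\eta$ and
$\eta\sigma\pi_{Z'}=\eta\sigma$. Therefore
$$\eta\sigma\eta\,\tau\,\eta\sigma\eta
=\eta\sigma\tau\pi_{Z'}\,\eta\sigma\eta
=\eta\sigma\tau\,\pi_Z\sigma\eta
=\eta\sigma\pi_{Z'}\tau\sigma\eta
=\eta\tau_{j+1}\eta.$$
Multiplying by $u^{j+1}$ gives the second relation.
\end{proof}

\subsection{Unipotent modules}
\label{Quoted}

Let $Y_\la$, for $\la\vdash r$, be the unipotent $K\GU_r(q)$-modules, $Y_{(r)}$ being
trivial. The composition factors of their reductions modulo~$\ell$ are the
\emph{unipotent} $k\GU_r(q)$-modules. We quote four results, of which the first two
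concern characteristic~$0$.

\smallskip
\noindent(I) \emph{Harish-Chandra series} (\cite[Section~5]{Lu}, \cite{HL},
\cite[Chapter~10 and p.~464]{C}; for the labels, the appendix of \cite{FS90}).
Let $2m+\iota=s(s+1)/2$ and $n=m+w$. The $KG_m$-module $Y_{\De_s}$ is cuspidal, and
its series in $G_n$ consists of the $Y_\la$ with $2$-core~$\De_s$. The endomorphism
algebra of $F^wY_{\De_s}$ is the Iwahori-Hecke algebra of type $B_w$ with standard
generators $t_0,\dots,t_{w-1}$, where $t_0$ has parameter $q^{2s+1}$ and the others
have parameter~$u$. Its module
$$\Hom_{G_n}(F^wY_{\De_s},Y_\la)=\Hom_{G_m}(Y_{\De_s},E^wY_\la)$$
is the Specht module labelled by $\tq{\la}$. The generators are the normalized
intertwining operators attached to $\tau_{m+1},\sigma_{m+1},\dots,\sigma_{n-1}$. They
act as $\xi_sJ_{m+1},T_{m+1},\dots,T_{n-1}$, where $\pm\xi_s$ is a power of $q$
depending only on~$s$.

\smallskip
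\noindent(II) \emph{The seminormal form} (\cite{AK}, \cite[Section~10.1]{GP}).
On restriction to type $B_{w-1}$, the Specht module of $\bmu$ is the direct sum of the
Specht modules of the bipartitions obtained by removing a node $(a,b,c)$. The element
$u^{1-w}t_{w-1}\cdots t_1t_0t_1\cdots t_{w-1}$ acts on such a summand by
$q^{2s+1}u^{b-a}$ if $c=1$, and by $-u^{b-a}$ if $c=2$.

\smallskip
\noindent(III) \emph{Blocks} (Fong and Srinivasan \cite{FS82}).
If $Y_\la$ and $Y_\mu$ lie in the same $\ell$-block, then $\la$ and $\mu$ have the same
$e$-core. Consequently $\gamma(\la)=\gamma(\mu)$, since a rim $e$-hook has one box of
each residue.

\smallskip
\noindent(IV) \emph{Unitriangularity} (Geck \cite{Ge}).
The unipotent $k\GU_r(q)$-modules can be labelled $X_\la$, $\la\vdash r$, so that the
reduction of $Y_\la$ has class $[X_\la]+\sum_{\mu>\la}d_{\la,\mu}[X_\mu]$. This defines
the labels used in \cite{GHJ} and \cite{GH}.

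\begin{lem}
\label{Ordinary}
Let $Y_\la$ be a $KG_n$-module, $\la$ having $2$-core $\De_s$. Then
$$EY_\la=\bigoplus_{x\text{ removable}}Y_{\la[x]},\qquad
FY_\la=\bigoplus_{x\text{ addable}}Y_{\la[x]}.$$
The element $J_n$ acts on the summand $Y_{\la[x]}$ of $EY_\la$ by $c_s(-q)^x$, where
$c_s\in\cO^\times$ depends only on~$s$.
\end{lem}
\begin{proof}
All constituents of $EY_\la$ and $FY_\la$ lie in the series of $Y_{\De_s}$. By (I), the
functor $E$ corresponds to restriction from type $B_w$ to type $B_{w-1}$. So (II) gives
the first formula, and adjunction gives the second. By \eqref{Hecke}, the element in
(II) acts as $\xi_sJ_n$. By \eqref{Position}, its eigenvalue is $-(-q)^{x+s+1}$ for
both values of~$c$.
\end{proof}

Let $\cU$ be the category of $k\GU_r(q)$-modules, $r\geq0$, whose composition factors
are unipotent. Identify $\chi_\la$ with the class of the reduction of~$Y_\la$. By (IV),
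the Grothendieck group of $\cU$ becomes $\bigoplus_\la\Z\chi_\la\subset\cR$. By
Lemma~\ref{Ordinary}, $E$ and $F$ preserve~$\cU$.

Let $1_\gamma$ be the sum of the idempotents of the blocks containing some $Y_\la$ with
$\gamma(\la)=\gamma$. By (III) these idempotents are orthogonal, and $[X_\la]$ is a
combination of the $\chi_\mu$ with $\gamma(\mu)=\gamma(\la)$. In particular,
\emph{$[X_\la]$ is a weight vector for every~$i$}. If $M=1_\gamma M$, put
$$E_iM:=1_{\gamma-\alpha_i}EM,\qquad F_iM:=1_{\gamma+\alpha_i}FM,$$
and extend additively. By Lemma~\ref{Ordinary}, these exact functors induce the
operators $E_i$ and $F_i$ of Section~\ref{Beta}. On $\cU$ we have $E=\bigoplus_iE_i$
and $F=\bigoplus_iF_i$, and $F_i$ is left adjoint to~$E_i$. For $M=1_\gamma M$ in
$\cU$, the linear independence of the $\alpha_i$ gives
\begin{equation}
\label{Power}
E_i^dM=1_{\gamma-d\alpha_i}E^dM.
\end{equation}

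\subsection{A multiplicity bound}

The following fact is usually derived from Kato's irreducibility theorem; compare
\cite[Section~4.3]{Kl}. We give a direct proof.

\begin{lem}
\label{Jordan}
Let $J_1,\dots,J_d,T_1,\dots,T_{d-1}$ be operators satisfying \eqref{Hecke} on a
finite-dimensional $k$-space $M\neq0$. Suppose that the $J_j$ commute and that all
$J_j-a$ are nilpotent, for some $a\in k^\times$. Then $(J_d-a)^{d-1}\neq0$.
\end{lem}
\begin{proof}
For $f\in k[y_1,\dots,y_d]$ let $f^{(j)}$ arise by exchanging $y_j$ and $y_{j+1}$, and
put $\partial_jf:=(f-f^{(j)})/(y_{j+1}-y_j)$. Then
$$T_jf(J)=f^{(j)}(J)\,T_j+(u-1)J_{j+1}\,(\partial_jf)(J).$$
Indeed, this follows from \eqref{Hecke} if $f$ is a variable, and it passes to sums and
products.

Suppose that $f(J)=0$, and put $g:=(\partial_jf)(J)$. As $\partial_jf$ is symmetric in
$y_j$ and $y_{j+1}$, the operator $g$ commutes with~$T_j$. Since
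$f^{(j)}(J)=-(J_{j+1}-J_j)g$, the displayed formula says that
$$(J_{j+1}-J_j)T_j=(u-1)J_{j+1}$$
on the subspace $gM$, which is stable under $T_j$, $J_j$ and $J_{j+1}$. The right-hand
side is invertible, whereas $J_{j+1}-J_j$ is nilpotent. Hence $gM=0$.

The ideal $\{f\mid f(J)=0\}$ is therefore stable under all~$\partial_j$. It does not
contain $1=\partial_1\cdots\partial_{d-1}(y_d-a)^{d-1}$, and so it does not contain
$(y_d-a)^{d-1}$.
\end{proof}

\begin{prp}
\label{Multiplicity}
Let $D$ be a unipotent $kG_n$-module with $E_i^dD\neq0$, where $d\geq1$. Then $E_iD$
has a composition factor $S$ of multiplicity at least $d$ with $E_i^{d-1}S\neq0$.
\end{prp}
\begin{proof}
By \eqref{Power}, the operators of Lemma~\ref{Relations} preserve $E_i^dD$. Write
$D=X_\la$, and let $\De_s$ be the $2$-core of~$\la$. By Lemma~\ref{Ordinary}, the
eigenvalues of $J_n$ on $E_iY_\la$, and those of $J_{n-d+1},\dots,J_n$ on $E_i^dY_\la$,
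have the form $c_s(-q)^x$ with $x\equiv i$. They all reduce to the same
$a\in k^\times$. Since $D$ is a subquotient of the reduction of a lattice in $Y_\la$,
the operator $\theta:=J_n-a$ is a nilpotent endomorphism of $N:=E_iD$, and
Lemma~\ref{Jordan} applies to $E_i^dD$.

On submodules of $N$, the functor $E_i^{d-1}$ is multiplication by an idempotent of
$kG_{n-1}$, which commutes with~$\theta$. Hence
$$E_i^{d-1}(\theta^{d-1}N)=\theta^{d-1}E_i^dD\neq0.$$
Thus, for some $j\geq d-1$, the module $N_j:=\theta^jN/\theta^{j+1}N$ has a composition
factor $S$ with $E_i^{d-1}S\neq0$. As $\theta$ induces surjections
$N_0\to N_1\to\cdots\to N_j$, the module $S$ occurs in each of $N_0,\dots,N_j$.
\end{proof}

\section{The Harish-Chandra branching graph}
\label{Graph}

Fix $i\in\Z/e\Z$. For a simple module $D\in\cU$ put
$$\eps(D):=\max\{d\mid E_i^dD\neq0\},\qquad
\varphi(D):=\max\{d\mid F_i^dD\neq0\}.$$
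The class $[D]$ is a weight vector in a finite-dimensional $\mathfrak{sl}_2$-module, so
its weight equals $\varphi(D)-\eps(D)$. As $E_i$ raises weights by~$2$, every
composition factor $S$ of $E_iD$ satisfies
\begin{equation}
\label{Bound}
\eps(D)-1-\eps(S)=\varphi(D)+1-\varphi(S)\geq0.
\end{equation}
Call $S$ \emph{extremal} if equality holds.

\begin{prp}
\label{Socle}
Let $D\in\cU$ be simple with $d:=\eps(D)>0$.
\begin{itemize}
\item[(a)] Up to isomorphism, $E_iD$ has a unique extremal composition factor
$\tE_iD$. Its multiplicity is~$d$.
\item[(b)] A simple module embeds into $E_iD$ if and only if it is isomorphic to
$\tE_iD$.
\item[(c)] The module $\tE_iD$ determines $D$ up to isomorphism.
\end{itemize}
\end{prp}
\begin{proof}
If a simple module $S$ embeds into $E_iD$, then $D$ is a quotient of $F_iS$, so
$\varphi(D)\leq\varphi(S)-1$. By \eqref{Bound}, $S$ is extremal. Thus (b) follows
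from~(a).

We prove (a) by induction on $h:=\varphi(D)$, along with the following statement about
all simple $D\in\cU$ with $\varphi(D)=h$, including those with $\eps(D)=0$:
\begin{equation}
\tag{$*_h$}
F_i^{(h)}[D]=[D^\circ]\text{ for a simple module }D^\circ,
\text{ and } D\cong\tE_i^hD^\circ.
\end{equation}
For $h=0$ this is trivial. Assume $(*_h)$, and let $\varphi(D)=h$ and $\eps(D)=d>0$.
The vector $[D]$ has weight $h-d$ and is killed by $F_i^{h+1}$. The
$\mathfrak{sl}_2$-relations therefore give $F_i^{(h+1)}E_i[D]=dF_i^{(h)}[D]$, that is,
$$\sum_{S\text{ extremal}}[E_iD:S]\;F_i^{(h+1)}[S]=d\,[D^\circ].$$
Each $F_i^{(h+1)}[S]$ in this sum is a non-zero combination of classes of simple
modules. Its coefficients are non-negative, and they are integers because the divided
powers preserve $\bigoplus_\la\Z\chi_\la$. By Proposition~\ref{Multiplicity}, some
extremal $S$ has multiplicity at least~$d$. It follows that this $S$ is the only one,
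that its multiplicity is $d$, and that $F_i^{(h+1)}[S]=[D^\circ]$. This proves (a)
for~$D$, and $(*_{h+1})$ for $S=\tE_iD$, with $S^\circ=D^\circ$.

Every simple $S$ with $\varphi(S)=h+1$ arises in this way. Indeed, let $D$ be a simple
quotient of $F_iS$. Then $S$ embeds into $E_iD$, so it is extremal, whence
$\varphi(D)=h$ and $S\cong\tE_iD$. This completes the induction.

Finally, $S=\tE_iD$ determines $h=\varphi(S)-1$ and $D^\circ=S^\circ$. So it determines
$D\cong\tE_i^hD^\circ$, which is~(c).
\end{proof}

We now recall the graph of \cite[Section~4]{GH}. For the Dynkin type
$\mathcal{D}={}^2\!A_\iota$, the vertices of $\cG_{\mathcal{D},q,\ell}$ are the classes
of the unipotent $kG_n$-modules, $n\geq0$. There is an arrow $[S]\to[D]$ if the inflation
of $S$ to $G_n\times\GL_1(q^2)$ embeds into the Harish-Chandra restriction of the
$kG_{n+1}$-module~$D$. Equivalently, $\Hom_{kG_n}(S,ED)\neq0$. The induced subgraph on the
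vertices that can be reached from $[X]$ by a directed path is denoted by
$\cG_{\mathcal{D},q,\ell}(X)$.

\begin{thm}
\label{Main}
Let $s\geq0$, write $s(s+1)/2=2m+\iota$ with $\iota\in\{0,1\}$, and put
$\mathcal{D}={}^2\!A_\iota$ and $\bs=(s+(1-e)/2,0)$.
\begin{itemize}
\item[(a)] There is an arrow $[X_\nu]\to[X_\la]$ in $\cG_{\mathcal{D},q,\ell}$ if and only
if $\nu=\te_i\la$ for some~$i$. Hence the $X_\la$ with $2$-core $\De_s$ form a union of
connected components, which $X_\la\mapsto\tq{\la}$ identifies with $\cG_{\bs,e}$.
\item[(b)] Let $X=X_{\De_s}$ be the cuspidal unipotent $kG_m$-module labelled by $\De_s$.
Then $X_\la\mapsto\tq{\la}$ identifies $\cG_{\mathcal{D},q,\ell}(X)$ with the crystal graph
$\cB_{\bs,e}$ in Uglov's realization.
\end{itemize}
\end{thm}
\begin{proof}
(a) Fix $i$. Put $b'_\la:=[X_\la]$ and $\eps'(\la):=\eps(X_\la)$, and define $\te'$ by
$X_{\te'\la}=\tE_iX_\la$. Proposition~\ref{Socle} shows that $\te'$ is injective, that it
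lowers $\eps'$ by one, and that
$$E_i^d[X_\la]=d\,E_i^{d-1}[\tE_iX_\la]=\dots=d!\,[\tE_i^dX_\la]
\qquad\text{for } d=\eps'(\la).$$
Together with (IV), this says that $(b'_\la,\eps',\te')$ is an $i$-adapted basis. By
Proposition~\ref{Explicit} and Lemma~\ref{Unique}, $\eps'=\eps_i$ and $\te'=\te_i$. So by
Proposition~\ref{Socle}(b), $X_\nu$ embeds into $E_iX_\la$ if and only if $\nu=\te_i\la$.
Since $E=\bigoplus_iE_i$ and $\te_i$ preserves $2$-cores, Lemma~\ref{Translation} completes
the proof.

(b) By (a), it remains to see that every vertex in the connected component of $[X]$ can
be reached from $[X]$ by a directed path. On the span of all partitions, the operators of
removing and of adding a box have commutator~$1$. Applied to both components of the twisted
$2$-quotient, this gives $EF-FE=2$ on $\cR$, and so $E^wF=FE^w+2wE^{w-1}$.

Let $\Omega$ be the set of those $[X_\la]$ with $2$-core $\De_s$ for which $E^wX_\la\neq0$,
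where $w$ is the size of $\tq{\la}$. It contains~$[X]$. Consider an arrow
$[X_\nu]\to[X_\la]$. If $E^{w-1}X_\nu\neq0$, then $E^wX_\la\neq0$, as $X_\nu$ embeds into
$EX_\la$. If $E^{w-1}X_\nu=0$, then $E^wFX_\nu=0$ by the relation above, and $E^wX_\la=0$,
as $X_\la$ is a quotient of $FX_\nu$. Thus $\Omega$ is a union of connected components.
Every $[X_\la]\neq[X]$ in $\Omega$ has $EX_\la\neq0$, and so is the end of an arrow. By
induction on $w$ it can be reached from~$[X]$.
\end{proof}

\begin{rem}
Part (b) for $0\leq s<(e-1)/2$ is \cite[Theorem~5.5]{GH}. Part (a) is
\cite[Conjecture~5.7]{GHJ}, first proved in \cite[Theorem~B]{DVV}. The proof also recovers
the colors: by the proof of Lemma~\ref{Translation}, the arrow coming from $E_i$ removes a
node of residue $j$, where $2j\equiv i+s+1\pmod e$.
\end{rem}

\end{document}
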